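\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mone}{\mathcal{M}_1(\mathcal{E})}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\varepsilon}

\title{\bf Completeness and Stochastic Stability\\ of Monotone Markov Chains:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Foss and Scheutzow for
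monotone Markov chains on an ordered Polish space. The main step is to show
that, if bounded increasing sequences of states converge, then the uniform
metric over increasing sets is complete and convergence in it implies weak
convergence. The proof also removes two hypotheses from the theorem. In
particular, the transition probabilities converge weakly without any normality
or tightness assumption.
\end{abstract}

\section{Introduction}

This paper concerns the long-run behaviour of a Markov chain on a Polish space
with a closed partial order. The transition kernel respects the order, but need
not have the Feller property. We give a short proof of the stability theorem of
Foss and Scheutzow \cite[Theorem 6.1]{FS}. That theorem has three hypotheses:
bounded increasing sequences of states converge (condition (BMC)), two return
times have finite means (condition (PR)), and any two copies of the chain can be
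coupled so that they become ordered in a prescribed direction. It asserts that
there is a unique stationary distribution, and that the transition probabilities
approach it uniformly over increasing sets.

The subject goes back to Dubins and Freedman \cite{DF}, who studied continuous
monotone random maps of an interval under a splitting condition. Bhattacharya
and Lee \cite{BL} treated closed subsets of $\mathbb{R}^k$, without continuity,
by working in a complete metric of Kolmogorov type; see also Bhattacharya and
Majumdar \cite{BM}. Chakraborty and Rao \cite{CR} proved that the uniform metric
over increasing sets is complete on $\mathbb{R}^k$. Kamihigashi and Stachurski
\cite{KS19} extended this to spaces where the order-convex hull of each compact
set is compact; such spaces are called \emph{KS-normal} in \cite{FS}.

The work closest to ours is the recent paper of Kamihigashi and Stachurski
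\cite{KS26}. They derive stability from a fixed point theorem for
order-preserving maps of a complete ordered metric space. This covers the
existence and convergence statements of \cite{FS} when the compact sets of
states are exactly the closed order-bounded ones. Condition (BMC) is strictly
weaker than this assumption, and than KS-normality. In that generality, Foss and
Scheutzow obtain the stationary distribution from Zorn's lemma.

Our observation is that (BMC) alone makes the uniform metric complete, and
forces weak convergence as well. The reason is that a rapidly Cauchy sequence of
distributions can be realised by random variables which, almost surely, are
eventually increasing and bounded above. We have not found this result in the
literature. Given it, the stability theorem follows from two applications of
stopping times. Apart from textbook probability, the only outside result we use
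is Strassen's theorem on stochastic domination, which is also used in \cite{FS}.

Section 2 fixes the setting. Section 3 proves completeness, Section 4
compressibility, and Section 5 the existence of a stationary distribution. These
are combined in Section 6 into the stability theorem and its corollary on
splitting. Section 7 compares the proof with earlier ones and discusses the role
of (BMC).

\section{Monotone Markov chains and couplings}

\subsection{Monotonicity and the uniform metric}

Throughout, $(\E,d)$ is an \emph{ordered Polish space}: a complete separable
metric space with a partial order $\preceq$ whose graph
$M=\{(x,y): x\preceq y\}$ is closed. We write $\Mone$ for the set of Borel
probability measures on $\E$, and $\mu(g)=\int g\,\dd\mu$.

A set is \emph{increasing} if, with each point, it contains all larger points.
It is \emph{decreasing} if its complement is increasing. For $K\subseteq\E$, put
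\[
K^{\uparrow}=\{x: x\succeq y \text{ for some } y\in K\},\qquad
K^{\downarrow}=\{x: x\preceq y \text{ for some } y\in K\}.
\]
If $K$ is compact, both sets are closed. Indeed, if $x_j\to x$ and
$x_j\preceq y_j\in K$, then a subsequence of $(y_j)$ tends to some $y\in K$, and
$x\preceq y$ because $M$ is closed. The argument for $K^{\uparrow}$ is
symmetric.

Let $\I$ be the family of increasing Borel sets, and $\G$ the family of Borel
functions $g:\E\to[0,1]$ such that $g(x)\le g(y)$ whenever $x\preceq y$. For
$\mu,\nu\in\Mone$, define
\[
\kappa(\mu,\nu)=\sup_{I\in\I}|\mu(I)-\nu(I)|=\sup_{g\in\G}|\mu(g)-\nu(g)|.
\]
The two suprema agree because $g=\int_0^1\1_{\{g>t\}}\,\dd t$. By taking
complements, one may use decreasing sets instead of increasing ones. Clearly
$\kappa$ is a pseudometric. We shall see that it is a metric, the
\emph{uniform metric}.

We fix a Markov kernel $P$ on $\E$ which is \emph{monotone}, meaning that
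$Pg\in\G$ for all $g\in\G$. Since $\mu P(g)=\mu(Pg)$, this gives
\begin{equation}\label{nonexp}
\kappa(\mu P,\nu P)\le\kappa(\mu,\nu).
\end{equation}
The chain with kernel $P$ started at $x$ is denoted by $(X^x_n)_{n\ge0}$. Thus
$X_n^x$ has law $\delta_xP^n$, and $\Ex g(X_n^x)=P^ng(x)$.

The following two conditions are taken from \cite{FS}.

\medskip
\noindent{\bf (BMC)} Every sequence $x_1\preceq x_2\preceq\cdots$ with an upper
bound in $\E$ converges in $\E$.

\medskip
\noindent{\bf (PR)} For some $x_0,y_0\in\E$, both
\[
\sigma^-=\inf\{n\ge1: X_n^{x_0}\succeq x_0\}\quad\text{and}\quad
\sigma^+=\inf\{n\ge1: X_n^{y_0}\preceq y_0\}
\]
have finite means.

\medskip
In \cite{FS}, condition (PR) also requires $x_0\preceq y_0$. We shall not need
this.

\subsection{Couplings}

A \emph{coupling} of $\mu,\nu\in\Mone$ is a probability measure on $\E\times\E$
with marginals $\mu$ and $\nu$. We use Strassen's theorem in the following form;
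see \cite[Theorem 11]{St} or \cite[Theorem 3.1]{KS19}.

\begin{prp}[Strassen]\label{strassen}
Any $\mu,\nu\in\Mone$ have a coupling $\lambda$ with
$\lambda(M)\ge1-\kappa(\mu,\nu)$.
\end{prp}

The appendix recalls how this follows in a few lines from the more familiar
version for stochastically ordered measures.

\begin{defn}[\cite{FS}]
A process $(X_n,Y_n)_{n\ge0}$ with $(X_0,Y_0)=(x,y)$ and natural filtration
$(\F_n)$ is a \emph{marginally Markovian $(x,y)$-coupling} if, for every $n$,
almost surely,
\[
\Prob(X_{n+1}\in\cdot\mid\F_n)=P(X_n,\cdot),\qquad
\Prob(Y_{n+1}\in\cdot\mid\F_n)=P(Y_n,\cdot).
\]
The set $M$ is \emph{achievable} if each pair $(x,y)$ has such a coupling for
which
\[
\tau_{x,y}=\inf\{n\ge0: X_n\preceq Y_n\}
\]
is almost surely finite.
\end{defn}

When $M$ is achievable, we fix one such coupling for each pair. The choice need
not depend measurably on $(x,y)$.

\section{Completeness of the uniform metric}

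The Markov chain plays no part in this section.

\begin{thm}\label{complete}
Under {\rm (BMC)}, $\kappa$ is a complete metric on $\Mone$, and
$\kappa(\mu_n,\pi)\to0$ implies that $\mu_n\to\pi$ weakly.
\end{thm}

All three assertions come from one lemma.

\begin{lem}\label{key}
Under {\rm (BMC)}, every sequence $(\mu_n)_{n\ge1}$ in $\Mone$ with
$\sum_n\kappa(\mu_n,\mu_{n+1})<\infty$ converges weakly to a probability
measure.
\end{lem}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\lambda_n$ be the coupling of $\mu_n$ and $\mu_{n+1}$ from Proposition
\ref{strassen}, and disintegrate it as $\mu_n(\dd x)Q_n(x,\dd y)$. Let $(Z_n)$
be the time-inhomogeneous Markov chain with initial law $\mu_1$ and kernels
$Q_n$. Then $Z_n$ has law $\mu_n$, and
$\Prob(Z_n\not\preceq Z_{n+1})\le\kappa(\mu_n,\mu_{n+1})$. By the
Borel--Cantelli lemma,
\begin{equation}\label{eventually}
\text{almost surely, } Z_n\preceq Z_{n+1}\text{ for all large } n.
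\end{equation}

It remains to find an upper bound. Given $\ee>0$, choose $m$ with
$\kappa(\mu_m,\mu_n)\le\ee$ for all $n\ge m$, and a compact set $K$ with
$\mu_m(K)\ge1-\ee$. The set $K^{\downarrow}$ is closed and decreasing, so
$\mu_n(K^{\downarrow})\ge1-2\ee$ for all $n\ge m$. By Fatou's lemma,
\[
\Prob(Z_n\in K^{\downarrow}\text{ infinitely often})\ge1-2\ee.
\]
Take an outcome in this event for which $(Z_n)_{n\ge n_0}$ is increasing for
some $n_0$. There are $n_j\to\infty$ and $y_j\in K$ with $Z_{n_j}\preceq y_j$,
and by compactness we may assume that $y_j\to y$. For each $n\ge n_0$ we have
$Z_n\preceq Z_{n_j}\preceq y_j$ for all large $j$, and therefore $Z_n\preceq y$.
By (BMC), the sequence $(Z_n)$ converges.

Since $\ee$ is arbitrary, $(Z_n)$ converges almost surely. Hence $(\mu_n)$
converges weakly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
If $\kappa(\mu,\nu)=0$, then the sequence $\mu,\nu,\mu,\nu,\ldots$ converges
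weakly by Lemma \ref{key}, so $\mu=\nu$. Thus $\kappa$ is a metric.

Let $(\mu_n)$ be $\kappa$-Cauchy, so that
$r_n=\sup_{m\ge n}\kappa(\mu_n,\mu_m)\to0$. Choose $n_1<n_2<\cdots$ with
$r_{n_k}\le2^{-k}$. By the lemma, $(\mu_{n_k})$ has a weak limit $\pi$. Let $A$
be a decreasing Borel set and $K\subseteq A$ a compact set. Then
$K^{\downarrow}$ is a closed decreasing subset of $A$, and the portmanteau
theorem gives, for every $n$,
\[
\pi(A)\ge\pi(K^{\downarrow})\ge\limsup_{k\to\infty}\mu_{n_k}(K^{\downarrow})
\ge\mu_n(K^{\downarrow})-r_n\ge\mu_n(K)-r_n.
\]
Taking the supremum over $K$, we get $\pi(A)\ge\mu_n(A)-r_n$. The same holds for
increasing $A$, with $K^{\uparrow}$ in place of $K^{\downarrow}$. Applying this
to $I\in\I$ and to its complement yields $\kappa(\mu_n,\pi)\le r_n\to0$. So
$\kappa$ is complete.

We have also shown that every $\kappa$-Cauchy sequence has a subsequence
converging weakly to its $\kappa$-limit. Hence, if $\kappa(\mu_n,\pi)\to0$, every
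subsequence of $(\mu_n)$ has a further subsequence with weak limit $\pi$.
Therefore $\mu_n\to\pi$ weakly.
\end{proof}

\section{Compressibility}

Property \eqref{comp} below is called \emph{compressibility} in \cite{FS}.

\begin{prp}\label{compress}
Suppose that $M$ is achievable. Then, for all $x,y\in\E$, as $n\to\infty$,
\begin{equation}\label{comp}
\sup_{g\in\G}|P^ng(x)-P^ng(y)|
\le\max\{\Prob(\tau_{x,y}>n),\,\Prob(\tau_{y,x}>n)\}\to0.
\end{equation}
Moreover, for all $\mu,\nu\in\Mone$,
\begin{equation}\label{compint}
\kappa(\mu P^n,\nu P^n)
\le\sup_{g\in\G}\iint|P^ng(x)-P^ng(y)|\,\mu(\dd x)\,\nu(\dd y)\to0.
\end{equation}
\end{prp}

\begin{proof}
Fix $n$ and $g\in\G$. Let $(X_k,Y_k)$ be the chosen $(x,y)$-coupling, and put
$\tau=\tau_{x,y}$. Since the coupling is marginally Markovian,
\[
D_k=P^{n-k}g(X_k)-P^{n-k}g(Y_k),\qquad 0\le k\le n,
\]
is an $(\F_k)$-martingale. Each $P^{n-k}g$ belongs to $\G$, so $|D_k|\le1$, and
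$D_\tau\le0$ on $\{\tau\le n\}$. By optional stopping,
\[
P^ng(x)-P^ng(y)=\Ex D_{\tau\wedge n}\le\Prob(\tau>n).
\]
Exchanging $x$ and $y$ gives \eqref{comp}.

The inequality in \eqref{compint} is immediate. To obtain the limit, choose
$g_n\in\G$ attaining the supremum to within $1/n$. The functions
$|P^ng_n(x)-P^ng_n(y)|$ are measurable, are bounded by $1$, and tend to $0$
pointwise by \eqref{comp}. Dominated convergence completes the proof.
\end{proof}

\section{Existence of a stationary regime}

\begin{prp}\label{exist}
Suppose that {\rm (BMC)} and {\rm (PR)} hold and that $M$ is achievable. Then
$P$ has a stationary distribution.
\end{prp}

\begin{proof}
Define $\pi^-,\pi^+\in\Mone$ by
\[
\pi^-(A)=\frac{1}{\Ex\sigma^-}\,\Ex\sum_{k=0}^{\sigma^--1}\1_A(X_k^{x_0}),
\qquad
\pi^+(A)=\frac{1}{\Ex\sigma^+}\,\Ex\sum_{k=0}^{\sigma^+-1}\1_A(X_k^{y_0}).
\]
Let $g\in\G$. The event $\{k<\sigma^-\}$ is determined by the chain up to time
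$k$, so the Markov property gives
\[
\pi^-(Pg)-\pi^-(g)
=\frac{1}{\Ex\sigma^-}\,\Ex\sum_{k=0}^{\sigma^--1}
\big(g(X_{k+1}^{x_0})-g(X_k^{x_0})\big)
=\frac{\Ex g(X_{\sigma^-}^{x_0})-g(x_0)}{\Ex\sigma^-}\ge0.
\]
In the same way, $\pi^+(Pg)\le\pi^+(g)$. Applying these inequalities to
$P^ng\in\G$, we see that $a_n=\pi^-P^n(g)$ increases and $b_n=\pi^+P^n(g)$
decreases. By \eqref{compint} they have the same limit, so
$a_n\le a_m\le b_n$ for all $m\ge n$. Taking the supremum over $g$, we obtain
\[
\sup_{m\ge n}\kappa(\pi^-P^n,\pi^-P^m)\le\kappa(\pi^-P^n,\pi^+P^n)\to0.
\]

By Theorem \ref{complete}, the sequence $(\pi^-P^n)$ has a $\kappa$-limit $\pi$.
By \eqref{nonexp}, the shifted sequence $(\pi^-P^{n+1})$ has $\kappa$-limit
$\pi P$. Hence $\pi P=\pi$.
\end{proof}

\section{Stochastic stability}

We can now prove the theorem of Foss and Scheutzow, in a stronger form.

\begin{thm}\label{main}
Let $P$ be a monotone kernel on an ordered Polish space. Suppose that
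{\rm (BMC)} and {\rm (PR)} hold and that $M$ is achievable. Then $P$ has exactly
one stationary distribution $\pi$, and the following statements hold.
\begin{itemize}
\item[i)] The compressibility bound \eqref{comp} is valid for all $x,y\in\E$.
\item[ii)] For every $x\in\E$, as $n\to\infty$,
\[
\sup_{g\in\G}|\Ex g(X_n^x)-\pi(g)|
\le\sup_{g\in\G}\int|\Ex g(X_n^x)-\Ex g(X_n^y)|\,\pi(\dd y)\to0.
\]
\item[iii)] For every $x\in\E$, the law of $X_n^x$ converges weakly to $\pi$.
\item[iv)] If $\sup_{x,y}\Prob(\tau_{x,y}>n)\le\beta_n$, then, for every
$x\in\E$,
\[
\sup_{I\in\I}|\Prob(X_n^x\in I)-\pi(I)|
=\sup_{g\in\G}|\Ex g(X_n^x)-\pi(g)|\le\beta_n.
\]
\end{itemize}
\end{thm}

\begin{rem}
In \cite[Theorem 6.1]{FS}, weak convergence is asserted when $\E$ is KS-normal,
or when the laws of $X_n^x$, $n\ge0$, are tight. Statement iii) contains both
cases, and shows that neither assumption is needed.
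\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
A stationary distribution $\pi$ exists by Proposition \ref{exist}, and i) is part
of Proposition \ref{compress}. Statement ii) is \eqref{compint} with
$\mu=\delta_x$ and $\nu=\pi$. It gives $\kappa(\delta_xP^n,\pi)\to0$, so iii)
follows from Theorem \ref{complete}. This argument applies to every stationary
distribution, so there is only one. Finally, under the assumption of iv), the
integrand in ii) is at most $\beta_n$ by \eqref{comp}.
\end{proof}

The extension of the Bhattacharya--Majumdar theorem given in
\cite[Corollary 6.2]{FS} follows directly from completeness.

\begin{cor}\label{split}
Suppose that {\rm (BMC)} holds and that, for some $c\in\E$, $N\ge1$ and $\ee>0$,
\[
\Prob(X_N^z\preceq c)\ge\ee\quad\text{and}\quad\Prob(X_N^z\succeq c)\ge\ee
\qquad\text{for all } z\in\E.
\]
Then $P$ has exactly one stationary distribution $\pi$, and
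$\kappa(\delta_xP^n,\pi)\le(1-\ee)^{\lfloor n/N\rfloor}$ for all $x$ and $n$.
\end{cor}

\begin{proof}
For $g\in\G$ and $z\in\E$, the assumption gives
\[
\ee g(c)+(1-\ee)\inf g\le P^Ng(z)\le\ee g(c)+(1-\ee)\sup g.
\]
Thus $P^N$ multiplies the oscillation $\sup g-\inf g$ by at most $1-\ee$, while
$P$ does not increase it. Consequently,
\[
\kappa(\mu P^n,\nu P^n)\le(1-\ee)^{\lfloor n/N\rfloor}
\qquad\text{for all }\mu,\nu\in\Mone.
\]
Taking $\nu=\mu P^k$ shows that $(\mu P^n)$ is $\kappa$-Cauchy. Its limit $\pi$
exists by Theorem \ref{complete} and is stationary by \eqref{nonexp}. Taking
$\nu=\pi$ gives uniqueness and the stated rate.
\end{proof}

\section{Discussion}

\subsection{Relation to earlier proofs}

Several ingredients above are borrowed. The measures $\pi^{\pm}$ are those of
\cite{FS}. Stopping two chains when they first become ordered is an idea of
Kamihigashi and Stachurski \cite{KS12}, who used independent chains; the
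martingale in Proposition \ref{compress} applies it to any marginally Markovian
coupling. Obtaining the stationary distribution from a complete metric is the
method of \cite{BL}, and trapping a trajectory between order bounds that approach
each other is the principle behind the fixed point theorem of \cite{KS26}. The
reduction to closed monotone sets in the proof of Theorem \ref{complete} also
appears in \cite{KS19}. The new step is Lemma \ref{key}.

In \cite{FS}, compressibility is proved by concatenating the given coupling with
a measurable order-preserving coupling kernel. Existence is proved separately,
without achievability. That argument compares two regenerative chains through
their ergodic averages, transfers (BMC) to measures by applying Strassen's
theorem on a sequence space, and then uses Zorn's lemma. Uniqueness and weak
convergence rest on further results about the stochastic order. None of this is
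needed here. Achievability makes the single sequence $(\pi^-P^n)$ Cauchy, and
Lemma \ref{key} supplies its limit, uniqueness and weak convergence together. We
do not reprove the existence result without achievability,
\cite[Proposition 4.1]{FS}, since Theorem \ref{main} does not require it.

\subsection{The role of condition (BMC)}

An increasing sequence has at most one accumulation point. Indeed, each
accumulation point dominates every term, and hence every other accumulation
point. Recall that $\E$ is KS-normal if $C^{\uparrow}\cap C^{\downarrow}$ is
compact for every compact $C$. An increasing sequence $(x_n)$ bounded by $y$ lies
in this set for $C=\{x_1,y\}$, so KS-normality implies (BMC). The converse is
false.

\begin{exa}
The space $L^1[0,1]$, with the almost everywhere order, satisfies (BMC) by
dominated convergence. It is not KS-normal: the order interval between the
constants $0$ and $1$ contains the binary digit functions, which are at mutual
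distance $1/2$. So Theorem \ref{complete} applies to this space, whereas the
completeness theorem of \cite{KS19} does not.
\end{exa}

Without (BMC), weak convergence can fail even if $M$ is achievable and a
stationary distribution exists; see \cite[Remark 3.5]{FS}. For tight sequences,
however, our argument still works. It gives another proof of the following known
facts (see \cite[Section 4]{KS19}).

\begin{prp}\label{tight}
On any ordered Polish space, $\kappa$ is a metric, and a tight sequence $(\mu_n)$
with $\kappa(\mu_n,\pi)\to0$ converges weakly to $\pi$.
\end{prp}

\begin{proof}
The proof of Theorem \ref{complete} applies Lemma \ref{key} only to an
alternating sequence and to subsequences of the given sequence. So it suffices to
prove the lemma with tightness in place of (BMC).

Construct $(Z_n)$ as before. By \eqref{eventually}, it almost surely has at most
one accumulation point. Hence, for compact $K$ and $\delta>0$, almost surely
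$d(Z_m,Z_n)\le\delta$ for all large $m,n$ such that $Z_m,Z_n\in K$. It follows
that
\[
\limsup_{m,n\to\infty}\Prob\big(d(Z_m,Z_n)>\delta\big)
\le2\sup_n\mu_n(\E\setminus K).
\]
By tightness, the right-hand side can be made arbitrarily small. Thus $(Z_n)$ is
Cauchy in probability, so it converges in probability, and $(\mu_n)$ converges
weakly.
\end{proof}

This also recovers all of \cite[Theorem 3.2]{FS}, where $M$ is achievable and a
stationary distribution is assumed to exist, but (BMC) and (PR) are not imposed.
Statements i) and ii) of Theorem \ref{main} follow in that setting from
Proposition \ref{compress}. Uniqueness follows from \eqref{compint}, since
$\kappa$ is a metric. Weak convergence follows from Theorem \ref{complete} if
$\E$ is KS-normal, and from Proposition \ref{tight} if the laws of $X_n^x$ are
tight.

\appendix
\section{Appendix: Proof of Proposition \ref{strassen}}

The usual form of Strassen's theorem \cite{St}, \cite[Theorem 1]{KKO} states that,
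if $\mu$ and $\nu$ are probability measures on an ordered Polish space and
$\mu(I)\le\nu(I)$ for every increasing Borel set $I$, then they have a coupling
carried by the graph of the order. We reduce to this case by the standard device
of adding dummy points.

\begin{proof}[Proof of Proposition \ref{strassen}]
Put $\ee=\kappa(\mu,\nu)$. Adjoin to $\E$ two isolated points, a least element
$\bot$ and a greatest element $\top$. The result is again an ordered Polish
space. The measures $\mu'=\mu+\ee\delta_\bot$ and $\nu'=\nu+\ee\delta_\top$ both
have mass $1+\ee$. An increasing Borel set $J$, other than the empty set and the
whole space, contains $\top$ but not $\bot$. Hence
\[
\mu'(J)=\mu(J\cap\E)\le\nu(J\cap\E)+\ee=\nu'(J).
\]
By the theorem just quoted, applied after normalisation, some measure carried by
the graph of the order has marginals $\mu'$ and $\nu'$. Its restriction
$\lambda_0$ to $\E\times\E$ is carried by $M$, has mass
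$s\ge(1+\ee)-2\ee=1-\ee$, and has marginals $\mu_0\le\mu$ and $\nu_0\le\nu$. The
required coupling is
\[
\lambda=\lambda_0+\frac{(\mu-\mu_0)\otimes(\nu-\nu_0)}{1-s},
\]
where the second term is omitted if $s=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} R.~N. Bhattacharya and O. Lee. Asymptotics of a class of Markov
processes which are not in general irreducible. \emph{Ann. Probab.} {\bf 16}
(1988), 1333--1347. Correction: {\bf 25} (1997), 1541--1543.

\bibitem{BM} R. Bhattacharya and M. Majumdar. \emph{Random Dynamical Systems:
Theory and Applications}. Cambridge University Press, 2007.

\bibitem{CR} S. Chakraborty and B.~V. Rao. Completeness of Bhattacharya metric on
the space of probabilities. \emph{Statist. Probab. Lett.} {\bf 36} (1998),
321--326.

\bibitem{DF} L.~E. Dubins and D.~A. Freedman. Invariant probabilities for certain
Markov processes. \emph{Ann. Math. Statist.} {\bf 37} (1966), 837--848.

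\bibitem{FS} S. Foss and M. Scheutzow. Compressibility and stochastic stability
of monotone Markov chains. arXiv:2403.15259.

\bibitem{KKO} T. Kamae, U. Krengel and G.~L. O'Brien. Stochastic inequalities on
partially ordered spaces. \emph{Ann. Probab.} {\bf 5} (1977), 899--912.

\bibitem{KS12} T. Kamihigashi and J. Stachurski. An order-theoretic mixing
condition for monotone Markov chains. \emph{Statist. Probab. Lett.} {\bf 82}
(2012), 262--267.

\bibitem{KS19} T. Kamihigashi and J. Stachurski. A unified stability theory for
classical and monotone Markov chains. \emph{J. Appl. Probab.} {\bf 56} (2019),
1--22. arXiv:2410.00472.

\bibitem{KS26} T. Kamihigashi and J. Stachurski. Stationary distributions in
monotone Markov models: theory and applications. arXiv:2604.03979 (2026).

\bibitem{St} V. Strassen. The existence of probability measures with given
marginals. \emph{Ann. Math. Statist.} {\bf 36} (1965), 423--439.

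\end{thebibliography}

\end{document}
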